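\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Pf}{Pf}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bc}{b^{\mathrm{col}}}
\newcommand{\br}{b^{\mathrm{row}}}

\begin{document}

\title[Bounded Littlewood identities with odd rows and odd columns]
{Bounded Littlewood identities with fixed numbers of odd rows and odd columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

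\begin{abstract}
Bounded Littlewood identities evaluate sums of Schur functions over
partitions with at most $m$ columns. Goulden refined them by the number of
odd rows, and Huh, Kim, Krattenthaler and Okada by the number of odd
columns. Both refinements involve determinants of size about $m/2$. We keep
track of the two numbers simultaneously and evaluate the sum as a Pfaffian,
in infinitely and in finitely many variables. This settles the Schur
function part of a problem of Rains and Warnaar. We then determine exactly
for which values of the two parameters the Pfaffian can be replaced by a
determinant of half the size with entries quadratic in the elementary
symmetric functions: for $m\ge4$, and up to rescaling the variables, only in
the two known cases. Finally, we extend each of the two known refinements
to Macdonald polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

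\section{Introduction}\label{sec:intro}

Littlewood identities give closed forms for sums of Schur functions
$s_\la(\vx)$, and \emph{bounded} Littlewood identities do the same when
$\la$ may have at most $m$ columns. (Our notation is explained in
Section~\ref{sec:def}.) Let $r(\la)$ and $c(\la)$ be the numbers of rows and
of columns of odd length in~$\la$. Without a bound, either statistic alone
leads to a product \cite[Ch.~I, \S5, Examples~7 and~8]{Mac}:
\[
\sum_\la v^{r(\la)}s_\la(\vx)=\prod_i\frac{1+vx_i}{1-x_i^2}\prod_{i<j}\frac1{1-x_ix_j},
\qquad
\sum_\la u^{c(\la)}s_\la(\vx)=\prod_i\frac1{1-ux_i}\prod_{i<j}\frac1{1-x_ix_j}.
\]
The bounded versions are expressed through the series
\[
f_k=\sum_{n\in\Z}e_ne_{n+k},
\]
where $e_n=e_n(\vx)$ is the $n$-th elementary symmetric function. The version
for rows is due to Goulden. We quote it in the form of
\cite[Theorem~1.2]{HKKO}.

\begin{thm}[{\sc Goulden \cite{Gou}}]\label{thm:Goulden}
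For $w\ge1$ and $k\ge0$,
\begin{align*}
\sum_{\la_1\le2w+1,\ r(\la)=k}s_\la(\vx)&=e_k\det_{1\le i,j\le w}(f_{i-j}-f_{i+j}),\\
\sum_{\la_1\le2w,\ r(\la)=k}s_\la(\vx)&=\det_{1\le i,j\le w}
 \bigl(f_{i+k\chi(i=w)-j}-f_{i+k\chi(i=w)+j}\bigr).
\end{align*}
\end{thm}

The version for columns is the main theorem of Huh, Kim, Krattenthaler and
Okada \cite[Theorem~1.3]{HKKO}. It evaluates
$\sum_{\la_1\le m}(u^{c(\la)}\pm u^{m-c(\la)})s_\la(\vx)$ for both signs and
both parities of~$m$. For instance,
\begin{multline}\label{eq:HKKO}
\sum_{\la_1\le2w}\bigl(u^{c(\la)}+u^{2w-c(\la)}\bigr)s_\la(\vx)\\
=\frac12\sum_{k=0}^w(u^k+u^{2w-k})\det_{1\le i,j\le w}
\bigl(f_{i+\chi(i>w-k)-j}+f_{i+\chi(i>w-k)+j-2}\bigr).
\end{multline}

These two theorems describe the specializations $u=1$ and $v=1$ of
\[
L_m(\vx;u,v)=\sum_{\la:\la_1\le m}u^{c(\la)}v^{r(\la)}s_\la(\vx),
\]
which is the main object of this article. For $m=\infty$ this sum is a
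Pfaffian rather than a product, by work of Sundquist~\cite{Sun} for $u=v=0$
and of Ishikawa \cite[Theorem~2.1]{Ish} in general. Rains and Warnaar
\cite[Section~6.3, Open Problem~4]{RW} ask for bounded analogues of this
identity and of one further Pfaffian identity. The present state of such
questions is surveyed by Fischer and H\"ongesberg \cite[Section~1.1]{FH}.
They note that a bounded formula for $u=v=0$ follows from a lemma of
Serebryakov and Simm \cite[Lemma~3.2]{SS}, and that Ishikawa and
Zeng~\cite{IZ} have one for a related sum of Schur $P$-polynomials.

We shall (1) evaluate $L_m(\vx;u,v)$ for all $m$, $u$ and~$v$, (2) decide
when it is a determinant of the above kind, and (3) lift the two
one-parameter refinements to Macdonald polynomials.

\medskip
{\sc Overview --- Section~\ref{sec:joint}: the simultaneous refinement.}
Besides $f_k$ we need its alternating companion, and the generating function
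of the $e_n$:
\[
g_k=\sum_{n\in\Z}(-1)^ne_ne_{n+k},\qquad E(z)=\sum_{n\ge0}e_nz^n.
\]
Put $\alpha_d=(1+u^2)/2$ for odd $d$ and $\alpha_d=u$ for even~$d$, and define
\begin{align}
Q_{i,j}&=\sum_{d\ge1}\alpha_dv^{d-1}(f_{j-i-d}-f_{j-i+d})
+(-1)^j\,\frac{1-u^2}2\sum_{\substack{d\ge1\\ d\text{ odd}}}v^{d-1}(g_{j-i-d}+g_{j-i+d}),
\label{eq:Q}\\
B_j&=v^{j-2}\Bigl(\frac{1+u}2E(v)+(-1)^j\,\frac{1-u}2E(-v)\Bigr),\qquad j\ge2.
\label{eq:B}
\end{align}

\begin{thm}\label{thm:joint}
For every nonnegative integer $w$,
\begin{align}
\sum_{\la:\la_1\le2w}u^{c(\la)}v^{r(\la)}s_\la(\vx)&=\Pf_{1\le i<j\le2w}(Q_{i,j}),
\label{eq:even}\\
\sum_{\la:\la_1\le2w+1}u^{c(\la)}v^{r(\la)}s_\la(\vx)&=\Pf_{1\le i<j\le2w+2}
\left(\begin{cases}B_j,&\text{if }i=1\\ Q_{i,j},&\text{if }i\ge2\end{cases}\right).
\label{eq:odd}
\end{align}
\end{thm}

The homomorphism $e_n\mapsto x^n/n!$ (see~\cite{Ges}) sends $f_k$, $g_k$ and
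$E(z)$ to the Bessel functions $I_k(2x)$ and $J_k(2x)$ and to $\exp(zx)$. So
the same Pfaffians give the exponential generating function of standard
Young tableaux of bounded width, counted by odd rows and odd columns.

In finitely many variables there is a second formula, whose size does not
depend on~$m$. Let $v_N=1$ for even $N$ and $v_N=v$ for odd~$N$, and put
\begin{gather*}
\rho_N(x,y)=(xy)^N(y-x)\,
\frac{(v_N^2+v_{N+1}^2xy)(1+u^2xy)+uv(x+y)(1+xy)}{(1-x^2y^2)(1-u^2x^2)(1-u^2y^2)},\\
\xi_N(x)=\frac{u^N(u+vx)-x^N(uv_N+v_{N+1}x)}{u^2-x^2},\qquad
\eta_N(x)=\frac{x^N(v_{N+1}+uv_Nx)}{1-u^2x^2}.
\end{gather*}

\begin{thm}\label{thm:finite}
Let $m\ge0$, let $n$ be even, and put $N=m+n$. Then
\[
L_m(\vx_n;u,v)=\frac{\displaystyle\Pf_{1\le i<j\le n}
\bigl(\rho_0(x_i,x_j)-\rho_N(x_i,x_j)-\xi_N(x_i)\eta_N(x_j)+\xi_N(x_j)\eta_N(x_i)\bigr)}
{\prod_{1\le i<j\le n}(x_j-x_i)}.
\]
\end{thm}

An odd number of variables is covered by setting $x_n=0$. As $m\to\infty$
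only $\rho_0$ survives, and we recover the unbounded identity. Thus
Theorem~\ref{thm:finite} solves the Schur function part of the problem of
Rains and Warnaar.

\medskip
{\sc Overview --- Sections~\ref{sec:yes} and~\ref{sec:no}: Pfaffians versus
determinants.}
The proof of \eqref{eq:HKKO} in~\cite{HKKO} also starts from a Pfaffian,
which a lemma of Gordon~\cite{Gor} turns into a determinant of half the
size. One would like such a determinant for $L_m(\vx;u,v)$. The next
definition leaves much freedom in the choice of its entries. Let $\F$ be a
field of characteristic zero.

\begin{defn}
A \emph{linear series} is a sum $\sum_{a\ge0}\gamma_ae_a$, and a
\emph{quadratic series} is a sum $\sum_{0\le a\le b}\gamma_{a,b}e_ae_b$, with
arbitrary coefficients in~$\F$. A \emph{determinantal formula of order~$N$}
for a symmetric function expresses it as the determinant of a square matrix
of quadratic series, of any size, in which all but at most $N$ columns
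consist of linear series.
\end{defn}

Since $e_0=1$, constants are linear series and linear series are quadratic
series. Each determinant in Theorem~\ref{thm:Goulden} and in
\cite[Theorem~1.3]{HKKO}, together with its prefactor, has order
$\lfloor m/2\rfloor$, where $m$ is the bound on~$\la_1$.

\begin{thm}\label{thm:dich}
Let $u,v\in\F$, let $m\ge4$, and put $w=\lfloor m/2\rfloor$.
\begin{enumerate}
\item[(1)] If $u^2=1$, or $v^2=1$, or $\{u^2,v^2\}=\{0,-1\}$, then
$L_m(\vx;u,v)$ has a determinantal formula of order~$w$.
\item[(2)] In all other cases, every determinantal formula for
$L_m(\vx;u,v)$ has order at least $(3w-1)/2$, which exceeds~$w$.
\end{enumerate}
\end{thm}

The cases in~(1) all reduce to $u=1$ or $v=1$ by rescaling~$\vx$. Part~(2)
applies when $u$ and $v$ are indeterminates. It also applies to $u=v=0$, that
is, to the sum over partitions with no odd row and no odd column. The
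hypothesis $m\ge4$ cannot be weakened; see Remark~\ref{rem:small}.

\medskip
{\sc Overview --- Section~\ref{sec:qt}: Macdonald polynomials.}
By \cite[Section~4]{HKKO}, the column refinement is equivalent to
Krattenthaler's formula \cite[Eq.~(3.7)]{Kra} for even orthogonal characters
of nearly rectangular shape, and the second identity in
Theorem~\ref{thm:Goulden} is equivalent to its symplectic counterpart. In
this form both extend to Macdonald polynomials. For a cell $s=(i,j)$
of~$\la$, with arm $a(s)=\la_i-j$ and leg $l(s)=\la'_j-i$, let
\[
b_\la(s)=\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},\qquad
\gamma_m(s)=\frac{1-q^{m-j+1}t^{i-1}}{1-q^{m-j}t^i}.
\]
With all products taken over cells $s=(i,j)$ of~$\la$, put
\[
\bc_{\la,m}=\prod_{l(s)\text{ even}}b_\la(s)\prod_{i\text{ odd}}\gamma_m(s),\qquad
\br_{\la,m}=\prod_{a(s)\text{ odd}}b_\la(s)\prod_{j\text{ odd}}\gamma_m(s).
\]
We write $P_\la$, $P^D_\nu$ and $K_\la$ for the Macdonald polynomials of
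types $A$ and $D_n$ and for the Koornwinder polynomials.

\begin{thm}\label{thm:qt}
\leavevmode
\begin{enumerate}
\item[(1)] For $m\ge1$, $n\ge2$ and $0\le k\le m$,
\begin{equation}\label{eq:qtcol}
\sum_{\substack{\la_1\le m\\ c(\la)=k}}\bc_{\la,m}P_\la(\vx_n;q,t)
=\bc_{(k),m}\,(x_1\cdots x_n)^{m/2}\,P^D_{((m/2)^{n-1},\,m/2-k)}(\vx_n^{-1};q,t).
\end{equation}
\item[(2)] For $w\ge1$, $n\ge1$ and $0\le k\le n$,
\begin{multline}\label{eq:qtrow}
\sum_{\substack{\la_1\le2w\\ r(\la)=k}}\br_{\la,2w}P_\la(\vx_n;q,t)\\
=\br_{(1^k),2w}\,(x_1\cdots x_n)^w\,
K_{(w^{n-k},(w-1)^k)}\bigl(\vx_n;q,t;\pm q^{1/2},\pm(qt)^{1/2}\bigr).
\end{multline}
\end{enumerate}
\end{thm}

For $q=t$ all coefficients equal~$1$, and \eqref{eq:qtcol} becomes the
character form of \cite[Theorem~1.3]{HKKO}. The rectangular cases $k=0$ are
theorems of Rains and Warnaar \cite[Section~4.1]{RW}, equivalent to
integral evaluations of Rains and Vazirani~\cite{RV}, and we take them as
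input. Nearly rectangular shapes are raised among the open problems in
\cite[Chapter~6]{RW}. We therefore make no claim to the form of these
identities, but we know of no earlier proof.

\medskip
{\sc Overview --- Section~\ref{sec:questions}: final questions.}
The last section records what our results leave open.

\section{Definitions}\label{sec:def}

For partitions and symmetric functions we follow~\cite{Mac}. The conjugate
of $\la$ is~$\la'$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or
false. Note that
\begin{equation}\label{eq:alt}
c(\la)=r(\la')=\la_1-\la_2+\la_3-\la_4+\cdots.
\end{equation}
We write $\vx=(x_1,x_2,\dots)$, $\vx_n=(x_1,\dots,x_n)$ and
$\vx_n^{-1}=(x_1^{-1},\dots,x_n^{-1})$. Symmetric functions may have
unbounded degree, and $e_n=0$ for $n<0$. We have $f_{-k}=f_k$ and
$g_{-k}=(-1)^kg_k$. Neither series has terms of degree below~$|k|$, so the
sums in \eqref{eq:Q} make sense for all values of $u$ and~$v$.

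An array $(X_{i,j})_{i<j}$ is identified with the skew-symmetric matrix that
extends it, and with the alternating form given by
$X(\epsilon_i,\epsilon_j)=X_{i,j}$ on the standard basis vectors. We call it
\emph{periodic} if $X_{i+2,j+2}=X_{i,j}$ whenever both sides are defined. The
array $(Q_{i,j})$ is periodic.

For Macdonald polynomials we fix real numbers $0<q,t<1$. Let
$(z;q)_k=\prod_{0\le i<k}(1-zq^i)$, where $k$ may be infinite. In products, a
sign $\pm$ in an exponent means that both choices are multiplied. The
polynomial $P_\la(\vx;q,t)$ is that of \cite[Ch.~VI]{Mac}. On the torus
$|x_1|=\dots=|x_n|=1$ consider the densities
\[
\Delta^D=\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty},
\qquad
\Delta^{\vt}=\Delta^D\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_{a=0}^3(t_ax_i^{\pm1};q)_\infty},
\]
where $\vt=(t_0,t_1,t_2,t_3)$ consists of distinct numbers in $[-1,1]$.

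For a partition $\la$ of length at most~$n$, let $\mathsf m_\la$ be the sum of
the distinct images of $x^\la$ under permutations and inversions of the
variables. Write $\mu\le\la$ if $\mu_1+\dots+\mu_i\le\la_1+\dots+\la_i$ for
all~$i$; the sizes may differ. The \emph{Koornwinder
polynomials}~\cite{Koo} $K_\la(\vx_n;q,t;\vt)$ are pairwise orthogonal
for~$\Delta^{\vt}$, and $K_\la-\mathsf m_\la$ is a linear combination of the
$\mathsf m_\mu$ with $\mu<\la$.

The polynomials $P^D_\nu(\vx_n;q,t)$ are defined likewise from $\Delta^D$ and
the Weyl group and dominance order of type~$D_n$. They are indexed by
sequences $\nu_1\ge\dots\ge\nu_{n-1}\ge|\nu_n|$ of integers or of
half-integers. Inverting $x_n$ changes $P^D_\nu$ into $P^D_{\nu^\#}$, where
$\nu^\#=(\nu_1,\dots,\nu_{n-1},-\nu_n)$.

\section{Fixed numbers of odd rows and odd columns: proofs of
Theorems~\ref{thm:joint} and~\ref{thm:finite}}\label{sec:joint}

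Both proofs follow a familiar route: we write the weight of a partition as
a sub-Pfaffian, and then sum by the minor summation formula.

\subsection{Minor summation and sub-Pfaffians}

\begin{thm}[{\sc Ishikawa and Wakayama \cite[Theorem~1]{IW}}]\label{thm:IW}
Let $n$ be even. For a skew-symmetric $p\times p$ matrix $A$ and an
$n\times p$ matrix~$T$,
\[
\sum_{1\le k_1<\dots<k_n\le p}\ \Pf_{1\le i<j\le n}(A_{k_i,k_j})\det_{1\le i,j\le n}(T_{i,k_j})
=\Pf(TAT^{\mathsf T}).
\]
\end{thm}

We may let $p\to\infty$ when all sums converge formally. We use the matrix
\begin{equation}\label{eq:A}
A_{r,s}=v^{s-r-1}u^{\chi(r\text{ even})+\chi(s\text{ odd})},\qquad r<s.
\end{equation}
The next lemma is a special case of the Pfaffian expression for the
four-parameter weight used in \cite{Ish,IZ}. We include the short proof.

\begin{lem}\label{lem:weight}
Let $n$ be even, let $\mu$ be a partition of length at most~$n$, and put
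$k_i=\mu_{n+1-i}+i$. Then
$\Pf_{1\le i<j\le n}(A_{k_i,k_j})=u^{r(\mu)}v^{c(\mu)}$.
\end{lem}

\begin{proof}
For any $y_i$ and $z_j$ we have
$\Pf_{1\le i<j\le n}(y_iz_j)=y_1z_2y_3z_4\cdots y_{n-1}z_n$. Indeed, expand
along the first row and use induction. For $h\ge2$ the terms from columns
$2h-1$ and $2h$ cancel, and column~$2$ gives the stated product.

Treating $v$ as an indeterminate, we see that our entries have this form.
Hence the Pfaffian is $\prod_hA_{k_{2h-1},k_{2h}}$. The exponent of $u$ counts
the $i$ with $k_i\not\equiv i\pmod 2$, so it is $r(\mu)$. The exponent of $v$
is $\mu_1-\mu_2+\dots-\mu_n$, which is $c(\mu)$ by~\eqref{eq:alt}.
\end{proof}

\subsection{Proofs of the two Pfaffian formulas}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Take $n=2w$ and $T_{i,r}=e_{r-i}$ for $r\ge1$. Increasing sequences $(k_i)$
correspond to partitions $\la$ with $\la_1\le n$ through
$k_i=\la'_{n+1-i}+i$. The dual Jacobi--Trudi identity
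\cite[Ch.~I, (3.5)]{Mac} gives $\det(T_{i,k_j})=s_\la(\vx)$. By
Lemma~\ref{lem:weight} with $\mu=\la'$ and by Theorem~\ref{thm:IW}, we obtain
$L_{2w}=\Pf(TAT^{\mathsf T})$. So \eqref{eq:even} follows once we show
\begin{equation}\label{eq:QA}
Q_{i,j}=\sum_{r<s}A_{r,s}(e_{r-i}e_{s-j}-e_{s-i}e_{r-j}),\qquad i,j\ge1.
\end{equation}
Terms with $r\le0$ vanish, so $r$ may run over~$\Z$. For $d\ge1$, the
definition \eqref{eq:A} reads
\begin{equation}\label{eq:split}
A_{r,r+d}=v^{d-1}\Bigl(\alpha_d-(-1)^r\chi(d\text{ odd})\,\frac{1-u^2}2\Bigr).
\end{equation}
We have $\sum_r(e_{r-i}e_{r+d-j}-e_{r+d-i}e_{r-j})=f_{j-i-d}-f_{j-i+d}$ and,
for odd~$d$,
\[
\sum_r(-1)^r(e_{r-i}e_{r+d-j}-e_{r+d-i}e_{r-j})
=(-1)^ig_{d+i-j}-(-1)^jg_{d+j-i}=-(-1)^j(g_{j-i-d}+g_{j-i+d}).
\]
Summing over $d$ gives~\eqref{eq:QA}.

For \eqref{eq:odd}, take $n=2w+2$ and replace the first row of $T$ by
$(1,0,0,\dots)$. The minor $\det(T_{i,k_j})$ now vanishes unless $k_1=1$,
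that is, unless $\la_1\le2w+1$. In that case it still equals $s_\la(\vx)$.
Only the first row and column of $TAT^{\mathsf T}$ change, and the
$(1,j)$-entry becomes
\[
\sum_{s\ge2}A_{1,s}e_{s-j}=\sum_{a\ge0}v^{a+j-2}u^{\chi(a+j\text{ odd})}e_a=B_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $T_{i,r}=x_i^{r-1}$ for $1\le r\le N$, and interchange $u$ and $v$
in~$A$. Increasing sequences in $\{1,\dots,N\}$ correspond to partitions
$\la\subseteq(m^n)$ through $k_i=\la_{n+1-i}+i$, and
$\det(T_{i,k_j})=s_\la(\vx_n)\prod_{i<j}(x_j-x_i)$. By
Lemma~\ref{lem:weight} and Theorem~\ref{thm:IW}, the product
$L_m(\vx_n;u,v)\prod_{i<j}(x_j-x_i)$ is the Pfaffian with entries
$R(x_i,x_j)$, where
\[
R(x,y)=\sum_{0\le r<s<N}u^{s-r-1}v_rv_{s-1}(x^ry^s-x^sy^r).
\]
We sum over all $0\le r<s$ and then remove the ranges $N\le r<s$ and
$r<N\le s$.

Put $s=r+d+1$. The sum over $N\le r<s$ equals
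\[
(y-x)\sum_{r\ge N}(xy)^r\sum_{d\ge0}v_rv_{r+d}\,u^dh_d(x,y),
\]
where $h_d$ is the complete symmetric polynomial. The sums of $u^dh_d(x,y)$
over even and over odd $d$ are $1+u^2xy$ and $u(x+y)$, each divided by
$(1-u^2x^2)(1-u^2y^2)$. Since $v_rv_{r+1}=v$, the displayed sum is
$\rho_N(x,y)$. In particular the unrestricted sum is $\rho_0(x,y)$. Finally,
\[
\sum_{r=0}^{N-1}u^{N-1-r}v_rx^r=\xi_N(x),\qquad
\sum_{s\ge N}u^{s-N}v_{s-1}y^s=\eta_N(y),
\]
so the range $r<N\le s$ contributes $\xi_N(x)\eta_N(y)-\xi_N(y)\eta_N(x)$.
\end{proof}

\section{Reductions to determinants: proof of Theorem~\ref{thm:dich}(1)}
\label{sec:yes}

We use the following fact. If an alternating form on a space of dimension
$2h$ vanishes on the span of the first $h$ basis vectors, then its Pfaffian is
$(-1)^{h(h-1)/2}$ times the determinant of the upper right $h\times h$ block.

\begin{proof}[Proof of Theorem~\ref{thm:dich}(1)]
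Rescaling $\vx$ preserves linear and quadratic series. Since
$c(\la)\equiv r(\la)\equiv|\la|\pmod2$, changing the sign of $u$ or of $v$
amounts to changing the sign of~$\vx$. If $c(\la)=0$, then the rows of $\la$
come in equal pairs, so $r(\la)\equiv|\la|\pmod4$. Hence
$L_m(\vx;0,v)=L_m(v\vx;0,1)$ when $v^2=-1$. In the same way
$L_m(\vx;u,0)=L_m(u\vx;1,0)$ when $u^2=-1$. It remains to treat $u=1$ and
$v=1$.

For $u=1$, multiply the identities of Theorem~\ref{thm:Goulden} by $v^k$ and
sum over~$k$. The first gives the linear series $E(v)$ times a $w\times w$
determinant of quadratic series. In the second, the sum can be carried out
inside the last row. Both results have order~$w$.

Now let $v=1$. For $s=r+d$ we have
$(-1)^r\chi(d\text{ odd})=((-1)^r-(-1)^s)/2$. So \eqref{eq:QA} and
\eqref{eq:split} give
\begin{equation}\label{eq:v1}
Q_{i,j}=z_{j-i}+\frac{1-u^2}4\bigl((-1)^j-(-1)^i\bigr)E(1)E(-1),
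\end{equation}
where $z_h=\sum_{d\ge1}\alpha_d(f_{h-d}-f_{h+d})$ satisfies $z_{-h}=-z_h$.

If $m=2w$, then \eqref{eq:v1} shows that $Q_{2w+1-i,2w+1-j}=-Q_{i,j}$. Hence
the form vanishes on the span of the vectors
$\epsilon_{w+1-i}+\epsilon_{w+i}$, $1\le i\le w$. Adding row and column $w+i$
to row and column $w+1-i$, we get
\[
L_{2w}(\vx;u,1)=\det_{1\le i,j\le w}(Q_{w+1-i,w+j}+Q_{w+i,w+j}).
\]

If $m=2w+1$, consider the span of $\epsilon_1$ and the vectors
$\epsilon_{w+2-i}-\epsilon_{w+2+i}$, $1\le i\le w$. The form in \eqref{eq:odd}
vanishes on it. Indeed, $B_j$ and the last term of \eqref{eq:v1} depend only on
the parities of the indices, and $z_{i-j}-z_{i+j}-z_{-i-j}+z_{j-i}=0$. Up to
sign, the Pfaffian is therefore the determinant of the pairings of
$\epsilon_{w+2},\dots,\epsilon_{2w+2}$ with these $w+1$ vectors. The column
belonging to $\epsilon_1$ consists of linear series, so the order is~$w$.
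\end{proof}

\begin{rem}
Replacing $u$ by $1/u$ in \eqref{eq:v1} and multiplying by $u^2$ fixes the
first term and negates the second. The second term has rank at most two, so the
Pfaffian is affine-linear in its coefficient. Hence the left-hand side of
\eqref{eq:HKKO} is $2\Pf(z_{j-i})$. This is the Pfaffian from which
\eqref{eq:HKKO} is derived in~\cite{HKKO}.
\end{rem}

\begin{rem}\label{rem:small}
We have $L_1=B_2$, $L_2=Q_{1,2}$ and $L_3=B_2(Q_{3,4}+v^2Q_{2,3})-B_3Q_{2,4}$.
So for $m\le3$ a formula of order $\lfloor m/2\rfloor$ exists for all $u$
and~$v$.
\end{rem}

\section{The obstruction to determinants: proof of Theorem~\ref{thm:dich}(2)}
\label{sec:no}

In Subsection~\ref{sec:generic} we bound the size of a determinant that
represents the Pfaffian of a \emph{generic} periodic matrix. In
Subsection~\ref{sec:indep} we show that $(Q_{i,j})$ behaves like a generic
periodic matrix outside the cases of Theorem~\ref{thm:dich}(1). The two steps
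are combined in Subsection~\ref{sec:combine}.

\subsection{The generic periodic Pfaffian}\label{sec:generic}

Let $\mathcal P_w$ be the vector space of periodic skew-symmetric
$2w\times2w$ matrices over~$\F$. The entries $X_{1,j}$ with $j>1$ and
$X_{2,j}$ with $j>2$ are coordinates on it. The following proof adapts the
Hessian argument that Mignon and Ressayre~\cite{MR} used for the permanent.

\begin{lem}\label{lem:hessian}
Let $w\ge2$, and let $M$ be an $N\times N$ matrix of affine-linear functions
on $\mathcal P_w$ such that $\det M(X)=\Pf X$. Then $N\ge(3w-1)/2$.
\end{lem}

\begin{proof}
Identify $\F^{2w}$ with the space of pairs $p=(p_1,p_2)$ of polynomials in $z$
of degree less than~$w$, by $\epsilon_{2a+1}=(z^a,0)$ and
$\epsilon_{2a+2}=(0,z^a)$. For $2\le k\le w$ take indeterminates
$\beta_k,\gamma_k,\delta_k$, put $\zeta_k=k+\delta_k$, and define
\begin{gather*}
\phi_k(p)=p_1(\zeta_k)+\beta_kp_2(\zeta_k),\qquad
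\psi_k(p)=\gamma_kp_1(1/\zeta_k)+p_2(1/\zeta_k),\\
\Omega(p,p')=\sum_{k=2}^w\bigl(\phi_k(p)\psi_k(p')-\phi_k(p')\psi_k(p)\bigr).
\end{gather*}
The entries of $\Omega$ are formal power series in the $3(w-1)$
indeterminates. Multiplying $p$ by $z$ multiplies $\phi_k(p)$ by $\zeta_k$ and
$\psi_k(p)$ by $1/\zeta_k$, so $\Omega$ is periodic. Its rank is at most
$2w-2$, so $\Pf\Omega=0$.

Let $X_0\in\mathcal P_w$ be the constant term of~$\Omega$. The $2w-2$
functionals $p_1(k)$ and $p_2(1/k)$ are linearly independent. Hence $X_0$ has
rank $2w-2$, and its kernel is spanned by $\pi=(F,0)$ and $\pi'=(0,G)$, where
\[
F(z)=\prod_{k=2}^w(z-k),\qquad G(z)=\prod_{k=2}^w(z-1/k).
\]
We have
\[
\Omega(\pi,\pi')=\sum_{k=2}^w
\bigl(F(\zeta_k)G(1/\zeta_k)-\beta_k\gamma_kG(\zeta_k)F(1/\zeta_k)\bigr).
\]
This series has no terms of degree less than two, and its quadratic part is
\begin{equation}\label{eq:quad}
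-\sum_{k=2}^w\bigl(k^{-2}F'(k)G'(1/k)\,\delta_k^2+G(k)F(1/k)\,\beta_k\gamma_k\bigr).
\end{equation}
All coefficients are nonzero, so \eqref{eq:quad} has rank $3(w-1)$.

Computing in a basis that begins with $\pi,\pi'$, we see that the
differential of the Pfaffian at $X_0$ is a nonzero multiple of
$X\mapsto X(\pi,\pi')$. This functional is nonzero on $\mathcal P_w$, because
$\Omega(\pi,\pi')\ne0$. Thus $\det M$ vanishes at $X_0$ but its differential
does not, and $M(X_0)$ has rank $N-1$. After multiplying $M$ on both sides by
invertible constant matrices, we may write
\[
M=\begin{pmatrix}\mu&\mathbf b\\ \mathbf c&C\end{pmatrix},\qquad
M(X_0)=\begin{pmatrix}0&0\\0&I_{N-1}\end{pmatrix}.
\]
The differential of $\det M$ at $X_0$ is now the linear part of~$\mu$. Both
$\mu(X)$ and $X(\pi,\pi')$ vanish at~$X_0$, so $\mu(X)$ is a nonzero constant
multiple of $X(\pi,\pi')$.

On the other hand, $\det M(\Omega)=0$ gives
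$\mu(\Omega)=\mathbf b(\Omega)C(\Omega)^{-1}\mathbf c(\Omega)$. Neither
$\mathbf b(\Omega)$ nor $\mathbf c(\Omega)$ has a constant term. So the
quadratic part of $\mu(\Omega)$ is a sum of $N-1$ products of two linear forms,
and its rank is at most $2N-2$. Therefore $3(w-1)\le2N-2$.
\end{proof}

\subsection{Quadratic forms of infinite rank}\label{sec:indep}

Let $V=\F[z]$, and regard $e_n$ as the coefficient of $z^n$ in a polynomial
$E\in V$. A quadratic series $\sum\gamma_{a,b}e_ae_b$ then defines a quadratic
form on~$V$. A polynomial identity among quadratic series remains true when
it is evaluated at any $E\in V$ with $E(0)=1$. This is seen by restricting to
$n\ge\deg E$ variables, where $e_1,\dots,e_n$ are algebraically independent
and all later $e_a$ vanish.

A quadratic form has \emph{finite rank} if the radical of its polar bilinear
form has finite codimension. Such forms constitute a vector space. It contains
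the linear series, since these are products of $e_0$ and a linear form. A form
has finite rank if and only if its restriction to a given subspace of finite
codimension does. We call a family of forms \emph{strongly independent} if no
nontrivial finite linear combination of its members has finite rank.

The next lemma is a variant of Amitsur's lemma on locally linearly dependent
operators~\cite{Ami}.

\begin{lem}\label{lem:algind}
Strongly independent forms $q_1,\dots,q_k$ are algebraically independent as
functions on every affine subspace $E_0+V_0\subseteq V$ of finite codimension.
\end{lem}

\begin{proof}
Let $\ell_i(E)$ be the differential of $q_i$ at~$E$, restricted to~$V_0$. It
depends linearly on~$E$. Choose $E\in E_0+V_0$ for which the span of
$\ell_1(E),\dots,\ell_k(E)$ has maximal dimension~$d$. If $d=k$, the Jacobian
criterion, applied on a suitable $k$-dimensional affine subspace through~$E$,
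proves the lemma.

Suppose that $d<k$. After a linear change of the $q_i$, we may assume that
$\ell_1(E),\dots,\ell_d(E)$ are independent and $\ell_k(E)=0$. For $F\in V_0$
and $y\in\F\setminus\{0\}$ we have $\ell_k(E+yF)=y\,\ell_k(F)$. By the
maximality of~$d$,
\[
\ell_1(E+yF)\wedge\dots\wedge\ell_d(E+yF)\wedge\ell_k(F)=0.
\]
The left-hand side is polynomial in~$y$, so it also vanishes at $y=0$. Hence
$\ell_k(F)$ lies in the span of $\ell_1(E),\dots,\ell_d(E)$ for all $F\in V_0$.
Then $q_k$ has finite rank on $V_0$, and so on~$V$, a contradiction.
\end{proof}

\begin{lem}\label{lem:strong}
Suppose that $u^2\ne1$, $v^2\ne1$ and $\{u^2,v^2\}\ne\{0,-1\}$. Then the forms
$Q_{1,1+h}$ and $Q_{2,2+h}$, $h\ge1$, are strongly independent.
\end{lem}

\begin{proof}
Put $\sigma=(1+u^2)(1+v^2)/2$ and $\tau=(1-u^2)(1-v^2)/2$. The hypothesis
says exactly that $\tau\ne0$ and $(\sigma,uv)\ne(0,0)$.

View $A$ as the alternating form with $A(z^r,z^s)=A_{r,s}$. By \eqref{eq:QA},
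$Q_{i,j}(E)=A(z^iE,z^jE)$. We restrict to polynomials $E=(z^2-v^2)F$. In terms
of~$F$, this replaces $A$ by
\[
\widetilde A_{r,s}=(1+v^4)A_{r,s}-v^2A_{r+2,s}-v^2A_{r,s+2}.
\]
From \eqref{eq:A} we find
\[
\widetilde A_{r,r+1}=A_{r,r+1}+v^2A_{r+1,r+2}=\sigma-(-1)^r\tau,\qquad
\widetilde A_{r,r+2}=uv,\qquad \widetilde A_{r,s}=0\quad(s\ge r+3).
\]
The computation following \eqref{eq:split} therefore gives
$Q_{i,j}(E)=S_{j-i}(F)+(-1)^jT_{j-i}(F)$, where
\[
S_h=\sigma(f_{h-1}-f_{h+1})+uv(f_{h-2}-f_{h+2}),\qquad T_h=\tau(g_{h-1}+g_{h+1}).
\]

The forms $f_h$ and $g_h$, $h\ge0$, are strongly independent. Indeed, the
matrix of a nontrivial finite combination is nonzero, is supported on finitely
many diagonals, and is invariant under shifting both indices by two. So it has
infinitely many nonzero rows with disjoint supports.

For $h\ge1$, the term of highest index in $T_h$ is $\tau g_{h+1}$. In $S_h$ it
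is $-uvf_{h+2}$ if $uv\ne0$, and $-\sigma f_{h+1}$ otherwise. Hence the $S_h$
and $T_h$, $h\ge1$, are strongly independent, and so are the forms
$S_h\pm T_h$. These are the restrictions of the forms in the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}(2)}\label{sec:combine}

\begin{proof}
We first construct an affine subspace $U\subseteq\{E\in V:E(0)=1\}$ of finite
codimension, and a periodic $2w\times2w$ matrix $X$ of quadratic forms with
strongly independent coordinates, such that $L_m=\Pf X$ on~$U$.

For $m=2w$, take $U=\{E:E(0)=1\}$ and $X=(Q_{i,j})_{1\le i,j\le2w}$, and apply
\eqref{eq:even} and Lemma~\ref{lem:strong}.

For $m=2w+1$, define $U$ by $E(0)=1$ and, if $v\ne0$, by the further conditions
\[
(1+u)E(v)=(1-u)E(-v)=1.
\]
These are consistent, because $u^2\ne1$ and $0,v,-v$ are distinct. Whether or
not $v=0$, we have $B_j=v^{j-2}\chi(j\text{ even})$ on~$U$. In \eqref{eq:odd},
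subtract $v^2$ times row and column $j-2$ from row and column~$j$, for
$j=2w+2,2w,\dots,4$. The only nonzero entry left in the first row is $B_2=1$.
Hence $L_m=\Pf_{3\le i<j\le2w+2}(Q'_{i,j})$ on~$U$, where
\[
Q'_{i,j}=\begin{cases}
Q_{i,j},&\text{if $i$ and $j$ are odd},\\
Q_{i,j}-v^2Q_{i,j-2},&\text{if $i$ is odd and $j$ is even},\\
(1+v^4)Q_{i,j}-v^2Q_{i,j-2}-v^2Q_{i,j+2},&\text{if $i$ and $j$ are even}.
\end{cases}
\]
Here the second case covers both $i<j$ and $i>j$. The matrix $X=Q'$ is
periodic. The three cases involve disjoint subfamilies of the forms in
Lemma~\ref{lem:strong}. Within each subfamily, ordered by the value of $j-i$,
distinct coordinates of $Q'$ have distinct highest terms. So the coordinates of
$X$ are strongly independent, as required.

Now suppose that $L_m=\det M$ is a determinantal formula of order~$N$. Let $W$
be the finite-dimensional space of quadratic forms spanned by the entries of
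$M$ and~$X$, and let $W_0\subseteq W$ be the subspace of forms of finite rank.
Extend the coordinates of $X$ to a basis $q_1,\dots,q_k$ of a complement
of~$W_0$. Choose $E_0\in U$, and let $V_0$ be the intersection of $U-E_0$ with
the radicals of the forms in a basis of~$W_0$. Then $V_0$ has finite
codimension, and every form in $W_0$ is constant on $E_0+V_0$.

On $E_0+V_0$, each entry of $M$ is thus an affine-linear function of
$q_1,\dots,q_k$, and each linear series among the entries is constant. By
Lemma~\ref{lem:algind}, $\det M=\Pf X$ holds as a polynomial identity in
$q_1,\dots,q_k$. Set equal to zero those $q_i$ that are not coordinates of~$X$.
We obtain the Pfaffian on $\mathcal P_w$ as a determinant of affine-linear
functions in which all but at most $N$ columns are constant. The constant
columns are linearly independent, since this Pfaffian is not identically zero.
Constant row operations therefore reduce the determinant to one of size at
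most~$N$. Lemma~\ref{lem:hessian} gives $N\ge(3w-1)/2$.
\end{proof}

\section{Macdonald polynomials of nearly rectangular shape: proof of
Theorem~\ref{thm:qt}}\label{sec:qt}

We use the cases $k=0$ of \eqref{eq:qtcol} and \eqref{eq:qtrow}, for all~$n$,
from \cite[Section~4.1]{RW}. As in~\cite{RW}, the other main tool is Mimachi's
Cauchy identity. The additional step is to identify the Koornwinder polynomials
of one column, respectively one row, that occur on its dual side.

\subsection{Mimachi's identity}

Let $\vy=(y_1,\dots,y_w)$. For $\mu\subseteq(w^n)$ put
$\mu^*=(w-\mu_n,\dots,w-\mu_1)$.

\begin{thm}[{\sc Mimachi \cite{Mim}}]
We have
\[
\prod_{i=1}^n\prod_{j=1}^w(1-x_iy_j^{\pm1})=(x_1\cdots x_n)^w
\sum_{\mu\subseteq(w^n)}(-1)^{|\mu|}K_{\mu^*}(\vx_n;q,t;\vt)\,K_{\mu'}(\vy;t,q;\vt).
\]
\end{thm}

Let $\langle\,\cdot\,\rangle$ denote integration over $\vy$ against the density
of the polynomials $K_\nu(\vy;t,q;\vt)$, normalized by $\langle1\rangle=1$.
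By orthogonality,
\begin{equation}\label{eq:Mim}
\Bigl\langle K_{\mu'}(\vy;t,q;\vt)\prod_{i,j}(1-x_iy_j^{\pm1})\Bigr\rangle
=\text{const}\cdot(x_1\cdots x_n)^wK_{\mu^*}(\vx_n;q,t;\vt),
\end{equation}
and the constant is $1$ for $\mu=\emptyset$.

\subsection{Odd columns}

\begin{proof}[Proof of \eqref{eq:qtcol}]
Put
$D_k(\vx_n)=(x_1\cdots x_n)^{m/2}P^D_{((m/2)^{n-1},m/2-k)}(\vx_n^{-1};q,t)$, and
let $F_k(\vx_n)$ be the left-hand side of~\eqref{eq:qtcol}. We know that
$F_0=D_0$ in any number $n\ge2$ of variables.

\emph{Step 1: an extra variable.} As in the Schur function case
(cf.~\cite{BR}), one more variable counts the odd columns:
\begin{equation}\label{eq:extra}
D_0(x_1,\dots,x_n,z)=\sum_{k=0}^mz^kF_k(\vx_n).
\end{equation}
To prove this, recall the branching rule
$P_\kappa(\vx_n,z)=\sum_\la\psi_{\kappa/\la}z^{|\kappa|-|\la|}P_\la(\vx_n)$,
in which $\kappa/\la$ is a horizontal strip \cite[Ch.~VI, \S7]{Mac}. Given~$\la$,
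exactly one such $\kappa$ has only even columns. It is obtained by adding a cell
to each odd column of~$\la$. The new cells lie in rows of even index, so
$\kappa_1=\la_1$, and $\bc_{\kappa,m}$ and $\bc_{\la,m}$ contain the same
factors~$\gamma_m(s)$. Put $b^{\mathrm{el}}_\la=\prod_{l(s)\text{ even}}b_\la(s)$.
By \cite[Ch.~VI, \S7, Example~4]{Mac},
\[
\sum_{c(\kappa)=0}b^{\mathrm{el}}_\kappa P_\kappa=\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty},
\qquad
\sum_\la b^{\mathrm{el}}_\la P_\la=\prod_i\frac{(tx_i;q)_\infty}{(x_i;q)_\infty}
\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
\]
The second product is the first with one additional variable equal to~$1$.
Hence $\psi_{\kappa/\la}b^{\mathrm{el}}_\kappa=b^{\mathrm{el}}_\la$, and
\eqref{eq:extra} follows.

\emph{Step 2: passage to Koornwinder polynomials.} Fix $\ep\in\{0,1\}$, and write
$m=2w+\delta+\ep$ with $\delta\in\{0,1\}$ and $w\ge0$. Put
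\[
\theta(z)=(1+z)^\delta(1-z)^\ep,\qquad \vt=(-q^\delta,q^\ep,q^{1/2},-q^{1/2}).
\]
Then $\Delta^{\vt}=\Delta^D\prod_i|\theta(x_i)|^2$. This yields the standard
relation between the two families (cf.\ \cite[Chapter~2]{RW}): for $0\le k\le w$,
\begin{equation}\label{eq:DK}
D_k+(-1)^\ep D_{m-k}=2^{\chi(2k=m)}\prod_{i=1}^nx_i^w\theta(x_i)\cdot
K_{(w^{n-1},w-k)}(\vx_n;q,t;\vt).
\end{equation}
Indeed, let $\nu_i=\la_i+(\delta+\ep)/2$ for a partition~$\la$. The quotients of
$P^D_\nu(\vx_n^{-1})+(-1)^\ep P^D_{\nu^\#}(\vx_n^{-1})$ by
$2^{\chi(\nu_n=0)}\prod_ix_i^{-(\delta+\ep)/2}\theta(x_i)$ have the
triangularity and orthogonality that define the~$K_\la$.

Define $H_0,\dots,H_m$ by
\[
H(z)=\theta(z)\prod_{j=1}^w(1-zy_j^{\pm1})=\sum_{k=0}^mH_kz^k,
\]
so that $H_{m-k}=(-1)^\ep H_k$. By \eqref{eq:Mim} with $\mu=\emptyset$ and by
\eqref{eq:DK},
\begin{equation}\label{eq:H}
\langle H(x_1)\cdots H(x_n)\rangle=D_0(\vx_n)+(-1)^\ep D_m(\vx_n),\qquad n\ge2.
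\end{equation}

\emph{Step 3: one-column polynomials.} Take $n=2$. The polynomial $D_0=F_0$
contains only monomials $x_1^jx_2^j$. So $D_m=x_2^mD_0(x_1,1/x_2)$ contains only
monomials $x_1^jx_2^{m-j}$. Hence \eqref{eq:H} gives
$\langle H_jH_k\rangle=0$ for $0\le j<k\le w$. Moreover, for $k\le w$, the
difference $(-1)^kH_k-\mathsf m_{(1^k)}(\vy)$ is a linear combination of the
$\mathsf m_{(1^j)}(\vy)$ with $j<k$. These $(1^j)$ are all the partitions below
$(1^k)$. We conclude that
\[
H_k=(-1)^kK_{(1^k)}(\vy;t,q;\vt),\qquad0\le k\le w.
\]

\emph{Step 4: conclusion.} By \eqref{eq:Mim} with $\mu=(k)$ and by \eqref{eq:DK},
the polynomial $\langle H_kH(x_1)\cdots H(x_n)\rangle$ lies in the span of $D_k$
and $D_{m-k}$ for $k\le w$. The same holds for $k\ge m-w$, because
$H_{m-k}=\pm H_k$. The only other case is $\delta=\ep=1$ and $k=m/2$, and there
$H_k=0$.

Now use \eqref{eq:H} with the $n+1$ variables $x_1,\dots,x_n,z$, add the two
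instances $\ep=0$ and $\ep=1$, and extract the coefficient of~$z^k$. By
\eqref{eq:extra}, we find that $F_k$ lies in the span of $D_k$ and $D_{m-k}$.

The monomial $x_n^k$ has coefficient $1$ in~$D_k$. If $2k\ne m$, it does not occur
in $D_{m-k}$. This is because $\nu\mapsto\nu^\#$ is an order-preserving
involution, so that $\nu$ and $\nu^\#$ are incomparable when they differ. The same
statements hold with $k$ and $m-k$ interchanged. Since
$F_k(0,\dots,0,x_n)=\bc_{(k),m}x_n^k$, comparing the coefficients of $x_n^k$ and
$x_n^{m-k}$ gives $F_k=\bc_{(k),m}D_k$.
\end{proof}

\subsection{Odd rows}

\begin{proof}[Proof of \eqref{eq:qtrow}]
Let $\vt=(\pm q^{1/2},\pm(qt)^{1/2})$, and abbreviate
\[
\widehat P_\nu=P_\nu(-y_1,-y_1^{-1},\dots,-y_w,-y_w^{-1};t,q).
\]
The dual Cauchy identity \cite[Ch.~VI, (5.4)]{Mac} says that
\begin{equation}\label{eq:Cauchy}
\prod_{i,j}(1-x_iy_j^{\pm1})=\sum_{\la_1\le2w}P_\la(\vx_n;q,t)\,\widehat P_{\la'}.
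\end{equation}
By \eqref{eq:Mim} with $\mu=\emptyset$, the case $k=0$ of \eqref{eq:qtrow} for
all $n$ is therefore the statement
\begin{equation}\label{eq:vanish}
\langle\widehat P_{\kappa'}\rangle=\chi(r(\kappa)=0)\,\br_{\kappa,2w},\qquad\kappa_1\le2w.
\end{equation}

Put $G_k=\widehat P_{(k)}\,(q;t)_k/(t;t)_k$. After conjugating the partitions and
interchanging $q$ and~$t$, the Pieri rule \cite[Ch.~VI, (6.24)]{Mac} reads
\[
G_k\widehat P_{\la'}=\sum_\kappa\varphi_{\kappa/\la}\widehat P_{\kappa'},\qquad
\varphi_{\kappa/\la}=\prod_{i:\kappa_i>\la_i}
\frac{\prod_{j\le\la_i}b_\la(i,j)}{\prod_{j\le\kappa_i}b_\kappa(i,j)},
\]
where $\kappa/\la$ runs over the vertical strips of size~$k$, and terms with
$\kappa_1>2w$ vanish. Let $\la_1\le2w$. A partition $\kappa$ with even rows occurs
only if $r(\la)=k$. It is then obtained by adding a cell to each odd row
of~$\la$, and $\kappa_1\le2w$.

We claim that $\varphi_{\kappa/\la}\br_{\kappa,2w}=\br_{\la,2w}$ for this~$\kappa$.
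The new cells lie in columns of even index. So the factors $\gamma_{2w}(s)$ agree,
and $\la'_j=\kappa'_j=\kappa'_{j+1}$ for odd~$j$. The cells of $\kappa$ with odd
arm are those with $j$ odd. We compare the remaining factors row by row.
If $\la_i$ is even, then $b_\kappa(i,j)=b_\la(i,j)$ for odd~$j$, as needed. If
$\la_i$ is odd, then row $i$ contributes
\[
\frac{\prod_jb_\la(i,j)}{\prod_{j\text{ even}}b_\kappa(i,j)}=\prod_{j\text{ even}}b_\la(i,j)
\]
to $\varphi_{\kappa/\la}\br_{\kappa,2w}$, because $b_\kappa(i,j+1)=b_\la(i,j)$ for
odd~$j$. The right-hand side is the product over the cells with odd arm in this
row of~$\la$. This proves the claim, and \eqref{eq:vanish} gives
\begin{equation}\label{eq:Gk}
\langle G_k\widehat P_{\la'}\rangle=\chi(r(\la)=k)\,\br_{\la,2w}.
\end{equation}

For $\nu$ of length at most~$w$, the polynomial $(-1)^{|\nu|}\widehat P_\nu$ is
$\mathsf m_\nu(\vy)$ plus a combination of the $\mathsf m_\mu(\vy)$ with $\mu<\nu$.
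If $\nu<(k)$, then $r(\nu')\le\nu_1<k$, so $G_k$ is orthogonal to $\widehat P_\nu$
by~\eqref{eq:Gk}. Hence $G_k$ is a scalar multiple of $K_{(k)}(\vy;t,q;\vt)$.

Multiply \eqref{eq:Cauchy} by $G_k$ and integrate. By \eqref{eq:Gk}, and by
\eqref{eq:Mim} with $\mu=(1^k)$, the left-hand side of \eqref{eq:qtrow} is a scalar
multiple of $(x_1\cdots x_n)^wK_{(w^{n-k},(w-1)^k)}(\vx_n;q,t;\vt)$. The
coefficient of $x_1\cdots x_k$ shows that the scalar is $\br_{(1^k),2w}$.
\end{proof}

\section{Final questions}\label{sec:questions}

Theorem~\ref{thm:dich} decides when order $\lfloor m/2\rfloor$ is possible. We do
not know whether its lower bound is attained, and it says nothing about sums of
several determinants.

\begin{quest}
For generic $u$ and $v$, what is the least order of a determinantal formula for
$L_m(\vx;u,v)$? How many determinants of order $\lfloor m/2\rfloor$ are needed to
write it as a sum?
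\end{quest}

The weights in the two parts of Theorem~\ref{thm:qt} differ, although both equal
$1$ for $q=t$.

\begin{quest}
Is there an identity for Macdonald polynomials that contains both
Theorem~\ref{thm:finite} and Theorem~\ref{thm:qt}?
\end{quest}

The second half of \cite[Open Problem~4]{RW}, which concerns a refined sum of
Macdonald polynomials over partitions with even columns, is not addressed here.

\end{document}
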